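# Two-Stage Robust Covering with Symmetric Uncertainty

Claude

*Autonomous unpublished manuscript*

## Abstract

In two-stage robust covering, some resources are bought before an adversary picks a demand vector from a set $\mathcal U\subseteq\mathbb R^m_{\ge0}$. The remaining demand is then covered with $n$ recourse variables. For budget sets, the best achievable approximation ratio is known to be $\Theta(\log n/\log\log n)$. For the Euclidean ball the published ratio is $O(m^{1/4})$, and for general permutation-invariant sets it is $O(\sqrt m)$.

We give a deterministic polynomial time $O(\log n/\log\log n)$-approximation for every permutation-invariant down-closed set, under arbitrary polyhedral first-stage constraints. This is optimal unless $\mathrm{NP}\subseteq\mathrm{BPP}$, even for the Euclidean ball. The algorithm accesses $\mathcal U$ only through membership queries. When the first-stage region is a cone and $\mathcal U$ is an $\ell_p$ ball with $1<p<\infty$, we show that the optimal ratio drops to $\Theta((\log n)^{1/p})$ and is attained by a threshold policy.

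## 1 Introduction

An instance of *two-stage robust covering* (RC) consists of rational matrices $A\in\mathbb R^{m\times n_0}$ and $B\in\mathbb R_{\ge0}^{m\times n}$, cost vectors $c$ and $d\ge0$, a nonempty polyhedron $\mathcal X$ on which $c\cdot x\ge0$, and a compact uncertainty set $\mathcal U\subseteq\mathbb R^m_{\ge0}$. We first choose $x\in\mathcal X$. A demand $h\in\mathcal U$ is then revealed, and we buy a recourse vector $y$ to meet it. The *cost* of $x$ is
$$c\cdot x+\max_{h\in\mathcal U}\ \min\{d\cdot y:\ y\ge0,\ Ax+By\ge h\},$$
and $\mathsf{opt}$ is the infimum of this cost. An *$\alpha$-approximation* returns some $x\in\mathcal X$ together with an upper bound on its cost, and this bound must be at most $\alpha\cdot\mathsf{opt}$.

We call $\mathcal U$ *symmetric* if it is closed under permuting coordinates and under decreasing them toward zero. Taking the down-closure of a set changes no cost, so only the first condition is a modeling restriction. We scale so that $\mathcal U\subseteq[0,1]^m$ and $\mathcal U$ contains the unit vectors $e_i$, and we assume a membership oracle for $\mathcal U$. The nonnegative unit ball of any symmetric monotone norm is an example. In particular, so are the *budget set* $\{h\in[0,1]^m:\sum_ih_i\le k\}$ and the *$\ell_p$ ball* $\{h\ge0:\|h\|_p\le1\}$. We call $\mathcal X$ *conic* if $t\mathcal X\subseteq\mathcal X$ for all $t\ge1$.

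Budget sets are well understood. Feige, Jain, Mahdian and Mirrokni [14] proved an $\Omega(\log n/\log\log n)$ hardness result for them. El Housni and Goyal [12] matched it with affine policies, for every polyhedron $\mathcal X$.

The guarantees for other symmetric sets are much weaker. For a permutation-invariant intersection of $K$ budget sets and a cone $\mathcal X$, the ratio in [12] is $O(\log K\cdot\log n/\log\log n)$. El Housni, Foussoul and Goyal [11] reduce the extra factor to $\log K/\log\log K$ for packing polytopes with $K$ constraints. However, a symmetric polytope may have exponentially many facets, and a ball is not a polytope at all.

For such sets the known analyses take $\mathcal X=\mathbb R^{n_0}_{\ge0}$ and give polynomial ratios. These are $O(\sqrt m)$ in general [5], $O(m^{1/4})$ for the Euclidean ball [2, 4], and $O(m^{(p-1)/p^2})$ for the $\ell_p$ ball [2]. This leaves open the approximability of RC under ellipsoidal uncertainty, and under symmetric uncertainty in general.

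### 1.1 Our Contributions

We settle both questions up to constant factors. We begin with the lower bounds.

**Theorem 1.** *Fix $p\in(1,\infty)$. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, every polynomial time approximation algorithm for RC has ratio*

1. *$\Omega((\log n)^{1/p})$ on $\ell_p$ balls with conic $\mathcal X$;*
2. *$\Omega(\log n/\log\log n)$ on $\ell_p$ balls with general $\mathcal X$.*

The same reduction recovers the lower bound of [14] for budget sets with conic $\mathcal X$.

Our main result is that no symmetric set is harder than a budget set. Let $\Delta$ be the larger of $16$ and the maximum number of nonzero entries in a row of $B$. Thus $\Delta\le\max\{16,n\}$.

**Theorem 2.** *RC has a deterministic polynomial time $O(\log\Delta/\log\log\Delta)$-approximation for every symmetric $\mathcal U$ and every polyhedron $\mathcal X$.*

The theorem also covers axis-parallel ellipsoids, by rescaling rows. It covers nominal demands as well, by adding a first-stage variable fixed to $1$.

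The first bound in Theorem 1 is also tight.

**Theorem 3.** *Fix $p\in(1,\infty)$. If $\mathcal U$ is the $\ell_p$ ball and $\mathcal X$ is conic, RC has a deterministic polynomial time $O((\log\Delta)^{1/p})$-approximation. It is attained by an explicit piecewise affine policy with one breakpoint per coordinate.*

| Uncertainty set | Previous ratio | Optimal ratio, conic $\mathcal X$ | Optimal ratio, general $\mathcal X$ |
|---|---|---|---|
| Budget | $O(\frac{\log n}{\log\log n})$ | $\Theta(\frac{\log n}{\log\log n})$ [12, 14] | $\Theta(\frac{\log n}{\log\log n})$ [12, 14] |
| Euclidean ball | $O(m^{1/4})^\dagger$ | $\Theta(\sqrt{\log n})$ | $\Theta(\frac{\log n}{\log\log n})$ |
| $\ell_p$ ball | $O(m^{(p-1)/p^2})^\dagger$ | $\Theta((\log n)^{1/p})$ | $\Theta(\frac{\log n}{\log\log n})$ |
| All symmetric sets | $O(\sqrt m)^\dagger$ | $\Theta(\frac{\log n}{\log\log n})$ | $\Theta(\frac{\log n}{\log\log n})$ |

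*Figure 1. Approximability of RC. The optimal ratios in the last three rows are determined here. Bounds marked $\dagger$ assume $\mathcal X=\mathbb R^{n_0}_{\ge0}$.*

**Overview of the algorithm for Theorem 2.** By the ellipsoid method, it suffices to find a nearly worst demand for a given $x$. We group the coordinates of the worst demand into $O(\log m)$ levels by rank, with level sizes growing geometrically. At a constant loss, all demands within a level are equal. If these common values were known, an LP could assign rows to levels, and randomized rounding would finish the job.

In minimum-norm optimization one guesses such values up to a factor of two. That is too coarse here, because the recourse cost depends on $h-Ax$. Halving $h$ may destroy the whole cost, and a general $\mathcal X$ does not let us compensate by doubling $x$. Guessing the values accurately enough would take quasi-polynomial time.

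We instead guess how much each level *contributes*, which leaves at most $m^2$ possibilities. The LP then chooses the values fractionally. Given a fractional solution, we take a weighted median of the values in each level. We test all $O(m)$ subsets of levels to see which of them can use their medians simultaneously. If such a subset carries a quarter of the total contribution, we round it. Otherwise the medians define a violated valid inequality.

### 1.2 Related Work

Adjustable robust optimization and affine policies were introduced in [3], and two-stage robust combinatorial problems in [9]. The polynomial ratios in [2, 5] apply to models that also allow negative entries in $B$, whereas we rely on $B\ge0$. Thomä, Walther and Schiffer [18] extend piecewise affine policies to several stages. Gupta, Nagarajan and Ravi treat integral covering under cardinality constraints [16] and under matroid and knapsack constraints [17].

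Several of our tools come from earlier work:

- The use of the max-min problem as an approximate separation oracle is from [14].
- Rounding a dual packing into a bad scenario, and buying expensive rows in advance, are from [12, 16]. We combine this rounding with alteration, as in [1].
- Geometric rank levels for symmetric norms are from Chakrabarty and Swamy [7]. Deng, Li and Rabani [8] combine them with a configuration LP and the round-or-cut method [6] for load balancing, and we use the same combination.
- The random columns in our reduction are a packing analogue of Feige's partition systems [13].

### 1.3 Organization

Section 2 fixes notation. Section 3 derives Theorem 2 from a separation oracle, which is constructed in Section 4. Theorems 1 and 3 are proved in Appendices A and B.

## 2 Preliminaries

We write $t^+=\max\{t,0\}$ and apply this coordinatewise to vectors. For a vector $v$, let $v^\downarrow$ be its non-increasing rearrangement. Let $v[J]$ agree with $v$ on $J$ and vanish elsewhere.

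We may assume that $d>0$ and that $B$ has no zero row. A free column can be deleted along with the rows it covers. A zero row $i$ can be deleted after adding $(Ax)_i\ge1$ to $\mathcal X$. These steps preserve symmetry of $\mathcal U$ and keep a conic $\mathcal X$ conic. If $\mathcal X$ becomes empty, the instance is infeasible.

Let $Z=\{z\ge0:B^\top z\le d\}$. By LP duality, for $v\in\mathbb R^m$,
$$\mathsf{cov}(v):=\min\{d\cdot y:y\ge0,\ By\ge v\}=\max_{z\in Z}z\cdot v.$$
This function is monotone, subadditive and positively homogeneous, and $\mathsf{cov}(v)=\mathsf{cov}(v^+)$. Define
$$Q(a)=\max_{h\in\mathcal U}\mathsf{cov}(h-a)=\max_{h\in\mathcal U,\ z\in Z}z\cdot(h-a).$$
The cost of $x$ is then $c\cdot x+Q(Ax)$.

The price of covering one unit of row $i$ is $\theta_i=\min_{j:B_{ij}>0}d_j/B_{ij}$. Put $M_{ij}=\theta_iB_{ij}/d_j$. All entries of $M$ lie in $[0,1]$, and each row of $M$ contains a $1$. Every $z\in Z$ satisfies $z_i\le\theta_i$.

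**Claim 4.** *Let $T_0=\min_{x\in\mathcal X}\{c\cdot x+\max_i\theta_i(1-(Ax)_i)^+\}$. Then $T_0\le\mathsf{opt}\le mT_0$.*

*Proof.* Since $e_i\in\mathcal U\subseteq[0,1]^m$, we have $\max_i\theta_i(1-a_i)^+\le Q(a)\le\sum_i\theta_i(1-a_i)^+$. ∎

The number $T_0$ is the value of an LP. If it is zero, the minimizer has cost zero. We therefore assume $T_0>0$.

We use the ellipsoid method in the following form.

**Lemma 5** ([15]). *Let $P\subseteq\mathbb R^N$ be defined by a family of inequalities, each of encoding length at most $\varphi$. Consider a procedure that, given a rational point, either stops or returns a member of the family that the point violates. There is an algorithm that runs in time polynomial in $N$ and $\varphi$, apart from its calls to the procedure, and either reaches a call that stops or correctly concludes that $P$ is empty.*

## 3 The Two-Stage Robust Covering Problem

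Let $\beta$ be the least positive integer with $\beta^\beta\ge4\Delta$, and set
$$\alpha=512(\beta+1)=O(\log\Delta/\log\log\Delta).$$
Let $Z_0$ consist of those $z\in Z$ with $z_i\in\{0,\theta_i/(\beta+1)\}$ for all $i$. The next lemma is proved in Section 4.

**Lemma 6.** *There is a deterministic polynomial time algorithm that, given rational $a\in\mathbb R^m$ and $\Lambda>0$, either certifies $Q(a)<\Lambda$, or returns $h\in\mathcal U$ and $z\in Z_0$ with $z\cdot(h-a)\ge\Lambda/\alpha$.*

*Proof of Theorem 2.* We try $T=T_0,2T_0,4T_0,\dots$ in order. For a given $T$, let $\eta=T/\sum_i\theta_i$, and let $\mathcal U_\eta$ consist of the vectors in $\mathcal U$ whose entries are multiples of $\eta$. Define
$$P_T=\{x\in\mathcal X:\ c\cdot x\le T,\ \ z\cdot(h-Ax)\le T\ \text{ for all }h\in\mathcal U_\eta,\ z\in Z_0\}.$$
Each defining inequality has polynomial encoding length.

We apply Lemma 5 with the following procedure. Given $x$, first check $x\in\mathcal X$ and $c\cdot x\le T$, and return a violated inequality if there is one. Otherwise call Lemma 6 with $a=Ax$ and $\Lambda=3\alpha T$.

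- If the call returns $(h,z)$, round the entries of $h$ down to multiples of $\eta$. This lowers $z\cdot(h-Ax)\ge3T$ by at most $\eta\sum_i\theta_i=T$. Return the resulting inequality of $P_T$, which $x$ violates.
- Otherwise stop, and output $x$ with the valid cost bound $(1+3\alpha)T$.

If $T>\mathsf{opt}$, then $P_T$ contains every solution of cost at most $T$. It is thus nonempty, and the procedure must stop. By Claim 4, the first such $T$ is at most $2\,\mathsf{opt}$ and is reached after $O(\log m)$ trials. The ratio is at most $2+6\alpha$. ∎

## 4 The Approximate Separation Oracle

Fix $a$ and $\Lambda$. If $\theta_i(1-a_i)\ge\Lambda$ for some $i$, we return $h=e_i$ and $z=\theta_ie_i/(\beta+1)$. For the rest of this section, assume $\theta_i(1-a_i)<\Lambda$ for every $i$.

### 4.1 The Configuration LP

Let $L=\lfloor\log_2m\rfloor$. The *levels* are $s=0,\dots,L$, with quotas $k_0=1$ and $k_s=2^{s-1}$ for $s\ge1$. Thus $k_0+\dots+k_s=2^s\le m$. The set of candidate demand values is
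$$\mathcal C=\{0\}\cup\Big([0,1]\cap\Big\{a_i+\frac{\ell\Lambda}{2m\theta_i}:\ i\in[m],\ \ell=0,\dots,2m\Big\}\Big).$$
It has $O(m^2)$ elements.

For $\tau=(\tau_0,\dots,\tau_L)\in\mathcal C^{L+1}$ and a set $S$ of levels, let $\mathsf{vec}(S,\tau)\in\mathbb R^m$ have $k_s$ entries equal to $\tau_s$ for each $s\in S$, and zeros elsewhere. The order of the entries does not affect membership in $\mathcal U$.

**The guessing step.** Let $G=\Lambda/8$. A *guess* is a vector $(g_0,\dots,g_L)$ of nonnegative multiples of $G/(L+1)$ whose sum is $G$. There are $\binom{2L+1}{L}\le4^L\le m^2$ guesses. Write $g(S)=\sum_{s\in S}g_s$.

Given $g$, call $\tau$ *blocked* if every $S$ with $\mathsf{vec}(S,\tau)\in\mathcal U$ has $g(S)\le G/4$. This can be tested with $2^{L+1}\le2m$ membership queries.

**LP relaxation.** The *gain* of giving row $i$ the demand $\rho$ is $w_{i\rho}=\theta_i(\rho-a_i)$. We introduce a variable $u_{is\rho}\ge0$ for each row $i$, level $s$ and value $\rho\in\mathcal C$ with $w_{i\rho}>0$. The polytope $P(g)$ is defined by

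$$\sum_{i,s,\rho}M_{ij}u_{is\rho}\le1\qquad\forall j\in[n],\tag{1}$$

$$\sum_{i,\rho}u_{is\rho}\le k_s\qquad\forall s,\tag{2}$$

$$\sum_{i,\rho}w_{i\rho}u_{is\rho}=g_s\qquad\forall s,\tag{3}$$

$$\sum_{s}\sum_{i}\sum_{\rho\ge\tau_s}w_{i\rho}u_{is\rho}\le G/4\qquad\forall\text{ blocked }\tau.\tag{4}$$

Constraint (1) expresses membership in $Z$. Constraints (2) and (3) enforce the quotas and the guess. Only (4) depends on $\mathcal U$.

**Lemma 7.** *If $Q(a)\ge\Lambda$, then $P(g)$ is nonempty for some guess $g$.*

*Proof.* Take $h\in\mathcal U$ and $z\in Z$ with $z\cdot(h-a)\ge\Lambda$. We may set $z_i=0$ whenever $h_i\le a_i$.

Round each $h_i$ down to $\mathcal C$. To bound the loss, consider a row with $z_i>0$. Before rounding it satisfies $0<\theta_i(h_i-a_i)<\Lambda$. Hence some number $t=a_i+\ell\Lambda/(2m\theta_i)$ with $0\le\ell\le2m$ satisfies
$$h_i-\frac{\Lambda}{2m\theta_i}\le t\le h_i.$$
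Since $t^+\in\mathcal C$ and $t^+\le h_i$, the rounded value is at least $t\ge a_i$. As $z_i\le\theta_i$, the total loss is at most $\Lambda/2$. So the rounded vector, still called $h$, lies in $\mathcal U\cap\mathcal C^m$ and has $z\cdot(h-a)\ge\Lambda/2$.

Sort the rows by non-increasing $h_i$. Let $I_s$ contain the rows with rank in $[2^s,2^{s+1})$, and put $\rho^\star_s=h^\downarrow_{2^s}$. For $i\in I_s$, set $u_{is\rho^\star_s}=z_i/(2\theta_i)$ if this variable exists. Set all other variables to zero.

Then (1) holds because $z\in Z$, and (2) holds because $|I_s|/2\le k_s$. Let $\Gamma_s\ge0$ be the left side of (3). Since $\rho_s^\star\ge h_i$ on $I_s$, we have $\sum_s\Gamma_s\ge\Lambda/4=2G$.

Rounding every $\Gamma_s$ down to a multiple of $G/(L+1)$ loses at most $G$ in total. Hence some guess satisfies $g_s\le\Gamma_s$ for all $s$. Scale down the variables of each level so that (3) holds for this guess.

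It remains to check (4). Let $\tau$ be blocked and let $S=\{s:\rho_s^\star\ge\tau_s\}$. The left side of (4) equals $g(S)$. Place the $k_s$ copies of $\tau_s$, for $s\in S$, at the ranks $2^s-k_s+1,\dots,2^s$. At these ranks $h^\downarrow$ is at least $\rho_s^\star\ge\tau_s$. Therefore $\mathsf{vec}(S,\tau)\in\mathcal U$, and so $g(S)\le G/4$. ∎

### 4.2 Rounding and Analysis

We next round a fractional assignment in which each level uses a single value.

**Lemma 8.** *Suppose $\mathsf{vec}(S,\tau)\in\mathcal U$. Let $\bar u_{is}\ge0$, for $i\in[m]$ and $s\in S$, satisfy*
$$\sum_{i,s}M_{ij}\bar u_{is}\le1\quad\forall j,\qquad\qquad\sum_i\bar u_{is}\le k_s\quad\forall s,$$
*and suppose $w_{i\tau_s}>0$ whenever $\bar u_{is}>0$. Put $W=\sum_{i,s}w_{i\tau_s}\bar u_{is}$. In deterministic polynomial time we can find $h\in\mathcal U$ and $z\in Z_0$ with $z\cdot(h-a)\ge W/(8(\beta+1))$.*

*Proof.* Each row of $M$ contains a $1$, so $\sum_s\bar u_{is}\le1$. Let each row $i$ independently choose at most one level, choosing $s$ with probability $\bar u_{is}/4$. Let $\xi_{is}$ indicate this choice, and put $\xi_i=\sum_s\xi_{is}$. Define
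$$F_{is}=\frac1{k_s}\sum_{i'\ne i}\xi_{i's}+(4\beta)^{-\beta}\sum_{j:M_{ij}>0}\ \prod_{i'\ne i}\big(1+(4\beta-1)M_{i'j}\xi_{i'}\big).$$
The first term has expectation at most $1/4$. By independence, each product has expectation at most $e^{(4\beta-1)/4}\le e^\beta$. Hence
$$\mathbb E[F_{is}]\le\tfrac14+\Delta\beta^{-\beta}\le\tfrac12.$$
Since $F_{is}$ is independent of $\xi_{is}$, the quantity
$$\Phi=\sum_{i,s}w_{i\tau_s}\,\xi_{is}\,(1-F_{is})$$
has expectation at least $W/8$. After the choices of any set of rows are fixed, the conditional expectation of $\Phi$ can be computed exactly. Fixing the rows one at a time thus gives an outcome with $\Phi\ge W/8$.

In this outcome, *keep* the pairs $(i,s)$ with $\xi_{is}=1$ and $F_{is}<1$. Their total gain is at least $\Phi$. For a kept pair, set $h_i=\tau_s$ and $z_i=\theta_i/(\beta+1)$. Set all other entries of $h$ and $z$ to zero. Then $z\cdot(h-a)\ge\Phi/(\beta+1)$.

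If $(i,s)$ is kept, fewer than $k_s$ other rows chose $s$. So each level has at most $k_s$ kept rows. Therefore $h$ is dominated by a permutation of $\mathsf{vec}(S,\tau)$, and $h\in\mathcal U$.

Finally, consider a column $j$. If $M_{ij}=0$ for all kept rows, then $(B^\top z)_j=0$. Otherwise fix a kept pair $(i,s)$ with $M_{ij}>0$. Convexity gives $(4\beta)^t\le1+(4\beta-1)t$ on $[0,1]$. Thus $F_{is}<1$ implies $\sum_{i'\ne i}M_{i'j}\xi_{i'}<\beta$, and
$$(B^\top z)_j\le\frac{d_j}{\beta+1}\sum_{i'}M_{i'j}\xi_{i'}\le d_j.$$
Hence $z\in Z_0$. ∎

### 4.3 Proof of Lemma 6

For each guess $g$, apply Lemma 5 to $P(g)$ with the following procedure.

Given $u$, first check nonnegativity and (1)–(3), and return a violated inequality if there is one. Otherwise, for each level $s$, let $\tau_s$ be the smallest element of $\mathcal C$ such that
$$\sum_i\sum_{\rho\le\tau_s}w_{i\rho}u_{is\rho}\ge g_s/2.\tag{5}$$
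By minimality and (3), we also have
$$\sum_i\sum_{\rho\ge\tau_s}w_{i\rho}u_{is\rho}\ge g_s/2.\tag{6}$$

If $\tau$ is blocked, summing (6) over $s$ shows that the left side of (4) is at least $G/2$. We return this violated inequality.

If $\tau$ is not blocked, the test finds a set $S$ with $\mathsf{vec}(S,\tau)\in\mathcal U$ and $g(S)>G/4$. Put $\bar u_{is}=\sum_{\rho\le\tau_s}u_{is\rho}$ for $s\in S$. Gains increase with $\rho$, so (1) and (2) give the hypotheses of Lemma 8. By (5),
$$W\ge g(S)/2>G/8=\Lambda/64.$$
We stop and return the pair from Lemma 8. Its value is at least $\Lambda/(512(\beta+1))=\Lambda/\alpha$.

If no run stops, every $P(g)$ is empty, and Lemma 7 certifies that $Q(a)<\Lambda$. There are at most $m^2$ runs. Each has $O(m^3\log m)$ variables and inequalities of polynomial encoding length, so the total time is polynomial. ∎

## 5 Conclusion and Future Directions

The optimal ratio for robust covering over symmetric sets is $\Theta(\log n/\log\log n)$. For $\ell_p$ balls with a conic first stage it is $\Theta((\log n)^{1/p})$.

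Two questions remain. Our lower bounds concern estimating the worst-case cost, so an algorithm that outputs $x$ without a cost bound might do better. It would also be interesting to extend Theorem 2 to several stages, where the levels of the demand vector are revealed only gradually.

## A Proof of Theorem 1

A *projection game* is a distribution on triples $(o,v,\pi)$, where $o\in O$, $v\in V$, and $\pi$ is a partial map from an alphabet $\Sigma$ to itself. Its *value* is the maximum, over labelings $f:O\sqcup V\to\Sigma$, of the probability that $\pi(f(v))=f(o)$.

**Lemma 9** ([10]). *For every constant $C>0$, it is NP-hard to decide whether a projection game of size $N$, with alphabet size at most $N$, has value $1$ or value at most $(\log N)^{-C}$.*

Let $q=p/(p-1)$, assume $N$ is large, and set
$$R=\lceil\log_2N\rceil,\qquad\eta=R^{-\lceil q\rceil-1},\qquad D=32/\eta,\qquad\varepsilon=\frac{\eta}{8D^2R^2}.$$

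We first balance the game. Delete the vertices of $V$ whose probability is below $1/(2N)$, and renormalize. This removes at most half of the mass, so the value at most doubles. Then split each remaining vertex of probability $\nu$ into $\lfloor2N\nu\rfloor$ equally likely copies, which leaves the value unchanged.

Now $k:=|V|$ lies in $[N,2N]$, and each vertex of $V$ has probability at least $1/(2k)$. By taking $C$ large enough, we may assume that the value is either $1$ or at most $\varepsilon$.

**Construction.** The rows are the pairs $(v,\sigma)\in V\times\Sigma$, so $m\le2N^2$. Every column costs $1$. For each $v\in V$ there is a *vertex column*, with ones in the rows $(v,\cdot)$.

We add $N^{19}$ independent *test columns*, each generated as follows.

1. Sample $o$ from its marginal. Then sample $(v_1,\pi_1),\dots,(v_D,\pi_D)$ independently, conditioned on $o$.
2. Whenever $\pi_t(\sigma)$ is undefined, define it to be a new symbol private to $(t,\sigma)$.
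3. Give every symbol an independent uniform color in $[D]$. Denote the coloring by $\kappa$.
4. The entry in row $(v,\sigma)$ is the number of positions $t$ with $v_t=v$ and $\kappa(\pi_t(\sigma))=t$.

Thus $\log n=\Theta(R)$.

**Completeness.** Suppose $f$ satisfies every constraint, and let $z$ be the indicator vector of the $k$ rows $(v,f(v))$. Each vertex column has load $1$. In a test column, only the position $t=\kappa(f(o))$ contributes, so its load is also $1$. Hence $z\in Z$.

**Soundness.** For $r\in[R]$, put $\mu_r=\max\{32\cdot2^{-R/r},\eta\}$.

**Lemma 10.** *If the game has value at most $\varepsilon$, then with probability $1-o(1)$, every $z\in Z$ and every $r\in[R]$ satisfy $|\{i:z_i>1/r\}|\le\mu_rrk$.*

*Proof.* Fix $r$ and write $\mu=\mu_r$. Fix a set $H$ of rows with $|H|\ge\mu rk$ in which each set $H_v=\{\sigma:(v,\sigma)\in H\}$ has at most $r$ elements. This forces $\mu\le1$. Let $Y$ be the sum of the entries of a random test column over $H$. We show that
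$$\Pr[Y\ge r]\ge(\mu/32)^{16r}.\tag{7}$$

Let $S=\sum_t|H_{v_t}|$. We have $S\le Dr$ and $\mathbb E[S]\ge Dr\mu/2$. Hence $S\ge Dr\mu/4$ with probability at least $\mu/4$.

Say that positions $t\ne t'$ *collide* if $\pi_t(H_{v_t})$ and $\pi_{t'}(H_{v_{t'}})$ intersect. To bound the probability of this, label each $v$ with a random element of $H_v$. Label each $o$ by sampling $(v',\pi')$ conditioned on $o$ and projecting a random element of $H_{v'}$. Use arbitrary labels where these steps are undefined.

The expected value of this labeling is at least $r^{-2}$ times the collision probability of a fixed pair. So some pair collides with probability at most $D^2r^2\varepsilon\le\mu/8$. Consequently, with probability at least $\mu/8$, there is no collision and $S\ge Dr\mu/4\ge8r$.

Condition on such an outcome of step 1. Each symbol $\omega\in\bigcup_t\pi_t(H_{v_t})$ arises at a single position, where it has $n_\omega\in[1,r]$ preimages. Therefore
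$$Y=\sum_\omega n_\omega\zeta_\omega,\qquad\sum_\omega n_\omega=S,$$
where the $\zeta_\omega$ are independent Bernoulli variables with mean $1/D$.

Suppose their mean were $\delta=8r/S\in[1/D,1]$ instead. Then $Y$ would have mean $8r$ and variance at most $8r^2$. By Chebyshev's inequality, $r\le Y\le15r$ would hold with probability at least $3/4$.

In each such outcome, at most $15r$ of the $\zeta_\omega$ equal $1$. Changing the mean back to $1/D$ multiplies the probability of the outcome by at least $(D\delta)^{-15r}\ge(\mu/32)^{15r}$. Altogether,
$$\Pr[Y\ge r]\ge\frac\mu8\cdot\frac34\cdot(\mu/32)^{15r},$$
which implies (7).

The right side of (7) is at least $2^{-16R}\ge(2N)^{-16}$. There are at most $R2^m$ pairs $(r,H)$. So, except with probability $R2^m\exp(-N^3/2^{16})=o(1)$, every such pair has a test column with $Y\ge r$.

Assume this event holds. Let $z\in Z$ and $H=\{i:z_i>1/r\}$. The vertex columns give $|H_v|\le r$. If $|H|\ge\mu_rrk$, some test column would have load greater than $1$, a contradiction. ∎

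In the soundness case we now assume the conclusion of Lemma 10. The vertex columns also give $z_i\le1$ and $\sum_iz_i\le k$ for all $z\in Z$. We set $c=0$ throughout, and hidden constants depend only on $p$.

**Part 1.** Let $A=0$ and $\mathcal X=\mathbb R_{\ge0}$. Then $\mathsf{opt}=\max_{z\in Z}\|z\|_q$, which is at least $k^{1/q}$ in the completeness case.

In the soundness case, let $r_0$ be the largest power of two not exceeding $R$. Entries of size at most $1/r_0$ contribute at most $kr_0^{1-q}$ to $\|z\|_q^q$. Group the other entries into the intervals $(1/r,2/r]$, for $r=2,4,\dots,r_0$. This gives
$$\|z\|_q^q\le kr_0^{1-q}+2^qk\sum_r\mu_rr^{1-q}.$$
Moreover,
$$\sum_r\mu_rr^{1-q}\le\eta R+32R^{1-q}\sum_r(R/r)^{q-1}2^{-R/r}=O(R^{1-q}),$$
because the numbers $R/r\ge1$ form a geometric sequence. Thus $\mathsf{opt}=O(k^{1/q}R^{-1/p})$, and the gap is $\Omega(R^{1/p})$.

**Part 2.** Let $\mathcal X=\{1\}$, and let $A$ be a single column whose entries all equal a rational $a_0\in[k^{-1/p}/4,\ k^{-1/p}/2]$. In the completeness case, placing demand $k^{-1/p}$ on the rows $(v,f(v))$ gives $\mathsf{opt}\ge k^{1/q}/2$.

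In the soundness case, take $r=\lfloor R/((\lceil q\rceil+1)\log_2R)\rfloor$. Then $\mu_r\le32\eta$, so each $z\in Z$ has at most $32kR^{-q}$ entries above $1/r$. For $h\in\mathcal U$, the set $J=\{i:h_i>a_0\}$ has at most $4^pk$ elements. Hölder's inequality gives
$$z\cdot(h-a_0\mathbf 1)\le\|z[J]\|_q\le\big(4^pkr^{-q}+32kR^{-q}\big)^{1/q}=O(k^{1/q}/r).$$
The gap is $\Omega(r)=\Omega(\log n/\log\log n)$.

In either part, the cost bound returned by an algorithm with ratio below the gap would distinguish the two cases of Lemma 9 in randomized polynomial time. ∎

For the budget set with parameter $k$ and $A=0$, the same choice of $r$ gives $\mathsf{opt}=k$ in the completeness case and $\mathsf{opt}=O(k/r)$ in the soundness case.

## B A Special Case: $\ell_p$ Balls with a Conic First Stage

We prove Theorem 3. Let $b=\lceil\ln(4\Delta)\rceil$ and $\gamma=(8b)^{1/p}$. For $\lambda>0$, define thresholds
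$$\tau_i=\min\{1,\ (\theta_i/\lambda)^{1/(p-1)}\},$$
and choose rationals $\tilde\tau_i\in[\tau_i,2\tau_i]$. We solve
$$\min\{c\cdot x+d\cdot y:\ x\in\mathcal X,\ y\ge0,\ Ax+By\ge\tilde\tau\}.\tag{8}$$

Let $(x,y)$ be optimal for (8). Let $y^i\ge0$ cover $e_i$ at cost $\theta_i$, using the cheapest column for row $i$. The policy buys $x$ in the first stage and answers demand $h$ with
$$y(h)=y+\sum_i(h_i-\tilde\tau_i)^+\,y^i.$$
This response is feasible. If $h_i>\tilde\tau_i$, then $\tau_i<1$, so $\theta_i=\lambda\tau_i^{p-1}\le\lambda h_i^{p-1}$. Hence
$$\sum_i\theta_i(h_i-\tilde\tau_i)^+\le\lambda\sum_ih_i^p\le\lambda.$$
The policy therefore costs at most $\lambda$ plus the value of (8). We try every power of two $\lambda\in[T_0,\,640\,b\,mT_0]$ and output the policy for which this bound is smallest.

For the analysis, fix $x^\star\in\mathcal X$ of cost $C^\star\le2\,\mathsf{opt}$, and put $a=Ax^\star$.

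**Lemma 11.** *Let $\lambda>20\gamma C^\star$ and $J=\{i:\tau_i>2\gamma a_i\}$. Then $\mathsf{cov}(\tau[J])\le\lambda$.*

*Proof.* Suppose not. Then some $z\in Z$ supported on $J$ has $z\cdot\tau=\lambda$. Pick each row in the support of $z$ independently with probability $\pi_i=\min\{1,bz_i/\theta_i\}$. For picked rows, set $h_i=\tau_i/\gamma$ and $z_i'=z_i/\pi_i$. Set all other entries to zero.

Call a picked row $i$ *good* if both of the following hold:

(a) $\sum_{i'\ne i}h_{i'}^p\le1/2$;

(b) for every $j$ with $B_{ij}>0$, the sum $Y_j=\sum_{i'\ne i:\ \pi_{i'}<1}B_{i'j}z'_{i'}/d_j$ is at most $3$.

Both events are independent of whether $i$ is picked. Since $\tau_{i'}^{p-1}\le\theta_{i'}/\lambda$, the sum in (a) has expectation at most
$$\frac b{\gamma^p}\sum_{i'}\frac{z_{i'}\tau_{i'}^p}{\theta_{i'}}\le\frac{z\cdot\tau}{8\lambda}=\frac18.$$
So (a) fails with probability at most $1/4$.

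A picked row with $\pi_{i'}<1$ has $z'_{i'}=\theta_{i'}/b$. Hence $bY_j$ is a sum of independent $[0,1]$ variables with total mean at most $b$, and
$$\Pr[Y_j>3]\le e^{(e-1)b-3b}\le e^{-b}\le\frac1{4\Delta}.$$
So (b) also fails with probability at most $1/4$.

It follows that some outcome has $\sum_{i\text{ good}}z_i'\tau_i\ge\lambda/2$. Fix such an outcome, and restrict $h$ and $z'$ to the good rows. By (a), $\|h\|_p^p\le1/2+\gamma^{-p}\le1$, so $h\in\mathcal U$.

Consider a column $j$ with $B_{ij}>0$ for some good row $i$. Rows picked with probability $1$ contribute at most $d_j$ to $(B^\top z')_j$. Row $i$ contributes at most $d_j$, and by (b) the remaining rows contribute at most $3d_j$. All other columns have load zero, so $z'/5\in Z$.

On $J$ we have $\tau_i/\gamma-a_i\ge\tau_i/(2\gamma)$. Therefore
$$Q(a)\ge\frac{z'\cdot(h-a)}5\ge\frac{\lambda}{20\gamma}>C^\star,$$
a contradiction. ∎

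*Proof of Theorem 3.* By Claim 4 and $\gamma\le8b$, one of the values tried satisfies $20\gamma C^\star<\lambda\le40\gamma C^\star$. Fix this $\lambda$. Coordinatewise,
$$\tau-2\gamma a\le\tau[J]+2\gamma(-a)^+.$$
Since $0\in\mathcal U$, we have $\mathsf{cov}((-a)^+)\le Q(a)$. Lemma 11 then gives
$$\mathsf{cov}(\tau-2\gamma a)\le\lambda+2\gamma Q(a).$$

Because $\mathcal X$ is conic, $4\gamma x^\star\in\mathcal X$. Using this first-stage solution and $\tilde\tau\le2\tau$, the value of (8) is at most
$$4\gamma\,c\cdot x^\star+2\lambda+4\gamma Q(a)=4\gamma C^\star+2\lambda.$$
The reported bound is thus at most
$$4\gamma C^\star+3\lambda\le248\gamma\cdot\mathsf{opt}=O\big((\log\Delta)^{1/p}\big)\cdot\mathsf{opt}.\qquad∎$$
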